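\documentclass[12pt]{article}
\usepackage{times,enumerate,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\QZ}{\QQ_2/\ZZ_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
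\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\N}{N}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{The Brauer--Manin obstruction for integral points\\ on pencils of affine conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $S$-integral points on the surfaces $f(t,s)x^2+g(t,s)y^2=1$, where $fg$ is a product of distinct rational linear forms. Harpaz proved their existence under a genericity hypothesis, Condition (D), and with two split places in $S$. We add a second descent to his method and obtain an unconditional theorem which needs neither assumption and takes the whole $2$-primary Brauer group into account. For instance, if $2\in S$, the contents of $f$ and $g$ are square-free, and the Jacobian of the curve at infinity has no rational point of order $4$, then the Brauer--Manin obstruction is the only obstruction to the integral Hasse principle. We also prove the Hasse principle over $\ZZ$ for Harpaz's generic conic log K3 surfaces.
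\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks when the Brauer--Manin obstruction decides the existence of integral points on a pencil of affine conics. Fix a finite set $S$ of places of $\QQ$ with $\infty\in S$. Let $I=A\sqcup B$ be a non-empty index set with $|A|=2n$ and $|B|=2m$. For $i\in I$ let $p_i=c_it+d_is$ be a linear form with coprime coefficients in $\ZZ_S$, and assume that $\Delta_{i,j}=c_jd_i-c_id_j\neq0$ for $i\ne j$. Given non-zero $a,b\in\ZZ_S$, put
$$ f=a\prod_{i\in A}p_i,\qquad g=b\prod_{i\in B}p_i,\qquad \delta=-fg. $$
The equation
\begin{equation}\label{e:main}
f(t,s)x^2+g(t,s)y^2=1
\end{equation}
defines a $\ZZ_S$-scheme $\Y$ in the total space of $\OO(-n)\oplus\OO(-m)$ over $\PP^1$. Its generic fiber $Y$ is the complement, in a projective conic bundle, of the curve $C:w^2=\delta(t,s)$ of genus $n+m-1$. For $n=m=1$ it is a log K3 surface. Here are two consequences of our main result, Theorem~\ref{t:main}.

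\begin{thm}\label{t:intro-1}
Assume that $a$ and $b$ are square-free in $\ZZ_S$. Let $(P_v)$ be an $S$-integral adelic point of $\Y$ which is orthogonal to the $2$-primary part of $\Br(Y)$. If $2\notin S$, assume that $4\nmid\delta(P_2)$. Suppose that either
\begin{enumerate}[(a)]
\item the Jacobian of $C$ has no rational point of order $4$, or
\item $\delta(P_v)$ is a non-zero square for at least $n+m-1$ finite places $v\in S$.
\end{enumerate}
Then $\Y(\ZZ_S)$ is Zariski dense in $Y$.
\end{thm}

\begin{thm}\label{t:intro-2}
Let $p_1,\dots,p_4$ be primitive linear forms over $\ZZ$ such that $-1$ and the six numbers $\Delta_{i,j}$, $i<j$, are independent in $\QQ^*/\QQ^{*2}$. Then
$$ p_1(t,s)p_2(t,s)x^2+p_3(t,s)p_4(t,s)y^2=1 $$
is soluble in $\ZZ$ if and only if it is soluble in $\ZZ_2$. In that case the integral points are Zariski dense in $Y$.
\end{thm}

The closest earlier result is the main theorem of Harpaz \cite[\S 3.1]{Ha19a}, who carried the descent-fibration method of Swinnerton-Dyer \cite{SD95}, \cite{CTSSD98} over to these schemes. Besides the absence of a vertical Brauer--Manin obstruction, that theorem has three hypotheses. The first is \textbf{Condition (D)}, which implies that all $2$-primary Brauer classes are vertical. It excludes, for example, every pencil of negative Pell equations ($f=-1$). The second is that $\delta(P_v)$ is a square at \textbf{two} places of $S$, so that nothing is obtained over $\ZZ$. The third is that $\val_v\delta(P_v)\leq1$ outside $S$, with equality at $2$. Uppal \cite{Up23} treated the analogous pencils over $\A^1$ with one split place. His result keeps the other two hypotheses and is conditional on Schinzel's hypothesis. Theorem~\ref{t:main} is unconditional and contains Harpaz's theorem (Remark~\ref{r:compare}). Theorem~\ref{t:intro-2} is the version over $\ZZ$ of \cite[Theorem 1.0.1]{Ha19a}, which gives points over $\ZZ[1/2]$. In the log K3 case, Harpaz's two local hypotheses allow us to dispense with any condition on the $p_i$.

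\begin{rem}
Without Condition (D), vertical classes do not suffice. Take $S=\{2,\infty\}$ and consider the following variant of the example of Lind and Reichardt:
$$ 17x^2+2t(t+17s)(t+34s)(t+51s)y^2=1. $$
Modulo constants, the vertical classes are generated by the $(17,p_i/p_j)$, which vanish at all local components of $S$-integral adelic points. Harpaz's local hypotheses can be met, with $(t,s)=(1,0)$ at odd primes. But in an $S$-integral solution, $y$ would be a square modulo $17$ by quadratic reciprocity. Then $2$ would be a fourth power modulo $17$, which it is not.
\end{rem}

\begin{rem}
One would like to know that the integral Brauer--Manin obstruction of \cite{CTX09} is the only one for every scheme \eqref{e:main} and every $S$. We do not prove this. Theorem~\ref{t:main} applies to all $f$ and $g$, but in general it asks for one finite split place for each independent point of order $4$ on the Jacobian, and for each local $2$-torsion class caused by a non-maximal order. Removing this requirement in all cases seems to need descents of higher order.
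\end{rem}

In \cite{Ha19a} one moves the fiber until the $2$-part of its Tate--Shafarevich group vanishes. When Condition (D) fails, this is impossible in general. We instead let the Selmer groups grow, and we control a pairing of Cassels--Tate type on them. Second descent was brought into Swinnerton-Dyer's method by Harpaz \cite{Ha19b}, for quadratic twists of abelian varieties; see also \cite[Theorem 1.52]{Wit07}. The idea that such pairings are governed by Frobenius elements comes from the theory of R\'edei symbols, see \cite{St18} and \cite{Sm16}. The device of enlarging a Selmer group while following the pairing on the old classes also appears, for quadratic twists, in \cite{Gr26}. In our pencils the Selmer classes themselves vary with the fiber. We handle this by lifting characters to Brauer classes, in the spirit of Harari \cite{Har94}, and reading the variation of the pairing from their residues. The analytic input is the theorem of Green, Tao and Ziegler \cite{GT10}, \cite{GTZ12} with Chebotarev conditions, due to Frei and Tinkov\'a \cite{FT24}.

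\subsection*{Notation}
We write $G\{2\}$ for the $2$-primary torsion of an abelian group $G$, and we identify $\FF_2$ with $\frac12\ZZ/\ZZ$. Dimensions are taken over $\FF_2$. We denote by $\Omega$, $\Omega_v$ and $\Omega_T$ the groups $\QQ^*$, $\QQ_v^*$ and $\ZZ_T^*$ modulo squares. Hilbert symbols $(\,,)_v$ and Legendre symbols $[c/w]$ take values in $\FF_2$.

Let $T$ be a finite set of places containing $2$ and $\infty$. The following standard facts will be used freely. The group $\Omega_T$ is its own orthogonal complement in $\prod_{v\in T}\Omega_v$. Every linear form on $\Omega_T$ equals $[\cdot/w]$ for infinitely many primes $w$. This form determines the class of $w$ in $\prod_{v\in T}\Omega_v$, and the class is trivial when the form is zero.

\section{Descent for quadratic norm 1 tori}\label{s:descent}

This section treats a single affine conic. We place no restriction on its quadratic order.

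\subsection{Preliminaries}

Let $k$ be a field of characteristic $0$, let $\delta\in k^*$, and let $\T$ be the norm $1$ torus of the \'etale algebra $k[\sqrt\delta]=k[w]/(w^2-\delta)$. The Kummer map $\kappa:\T(k)\to k^*/k^{*2}$ is given by $\kappa(\xi/\bar\xi)=\N\xi$. Its kernel is $\T(k)^2$, and $\kappa(-1)=-\delta$.

Put $M=\widehat\T\otimes\QZ$. Then $H^1(k,M)=H^2(k,\widehat\T)\{2\}$, so there is a cup product $\T(k)\times H^1(k,M)\to\Br(k)$. The sequence $0\to\ZZ/2\to M\to M\to0$ gives
\begin{equation}\label{e:two-torsion}
H^1(k,M)[2]=k^*/\la\delta\ra k^{*2},\qquad \tau\cup c=(\kappa(\tau),c)\quad\text{for }c\in k^*.
\end{equation}
The module $M$ is the kernel of the trace from the induced module of $\QZ$ to $\QZ$, and this trace is surjective on invariants. Hence restriction is an injection
\begin{equation}\label{e:restrict}
H^1(k,M)\hookrightarrow H^1(k[\sqrt\delta],\QZ).
\end{equation}

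Now let $k=\QQ_v$, and assume that $\delta\in\ZZ_v$ if $v\notin S$. For $v\notin S$ let $E_v$ be the group of elements of norm $1$ in $\ZZ_v[\sqrt\delta]$. For $v\in S$ let $E_v=\T(\QQ_v)$. We set
$$ \Phi_v=\T(\QQ_v)/E_v,\qquad W_v=\kappa(E_v)\subseteq\Omega_v. $$
By \eqref{e:two-torsion}, a class $c\in\Omega_v$ kills $E_v$ if and only if $c\in W_v^\perp$.

\begin{lem}\label{l:local}
Let $v\notin S$.
\begin{enumerate}[(1)]
\item If $v$ is odd and $\delta$ is a unit, then $\Phi_v[2]=0$ and $W_v=W_v^\perp$ is the group of unit classes.
\item If $v$ and $\val_v\delta$ are odd, then $\Phi_v[2]=0$, $W_v=\la-\delta\ra$ and $W_v^\perp=\la\delta\ra$.
\item If $v=2$, then $\Phi_2\{2\}$ is trivial when $4\nmid\delta$, and has order at most $2$ when $16\nmid\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient of $\T(\QQ_v)$ by the norm $1$ units of the maximal order is $0$ or $\ZZ$. In (1) the order $\ZZ_v[\sqrt\delta]$ is maximal, $E_v$ consists of the $\xi/\bar\xi$ with $\xi$ a unit, and every unit of $\ZZ_v$ is the norm of a unit. In (2), $\T(\QQ_v)$ is the product of $\{\pm1\}$ and a pro-$v$ group. In (3), if $4\nmid\delta$ then $\ZZ_2[\sqrt\delta]^*$ has index $1$ or $3$ in the units of the maximal order, and it contains $\ZZ_2[\sqrt{4\delta}]^*$ with index $2$.
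\end{proof}

\subsection{The Selmer group and the class group}

Let $\delta\in\ZZ_S$ be a positive non-square. Write $K=\QQ(\sqrt\delta)$ and $K_v=K\otimes\QQ_v$, and let $\sigma$ be the number of finite places of $S$ which split in $K$. By the unit theorem, the group $\T(\ZZ_S)=\T(\QQ)\cap\prod_vE_v$ is isomorphic to $\{\pm1\}\times\ZZ^{\sigma+1}$. The group
$$ \Cl=\T(\A_\QQ)\big/\,\T(\QQ)\textstyle\prod_vE_v $$
is finite. We write $\widehat\Cl$ for its group of characters of $2$-power order. Global duality \cite[I, \S4]{Mi06} and Hasse's norm theorem identify $H^1(\QQ,M)$ with the group of continuous characters of $2$-power order of $\T(\A_\QQ)/\T(\QQ)$, through the pairing $\sum_v\inv_v(\tau_v\cup\beta)$. Thus
$$ \widehat\Cl=\{\beta\in H^1(\QQ,M):\ \beta\text{ kills }E_v\text{ for all }v\}. $$

\begin{define}\label{d:sel}
Consider pairs $(c,(\xi_v))\in\QQ^*\times\prod_vK_v^*/E_v$ such that $\N\xi_v=c$ and $\xi_v/\bar\xi_v\in E_v$ for all $v$. The \textbf{Selmer group} $\Sel$ is the group of these pairs modulo the pairs $(q^2,(q))$ with $q\in\QQ^*$.
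\end{define}

This group is killed by $2$, since $\xi_v^2=c\,\xi_v/\bar\xi_v$. Given $z=(c,(\xi_v))$, Hasse's norm theorem provides $\xi\in K^*$ of norm $c$. We have
$$ (\xi_v/\xi)^2=(\xi_v/\bar\xi_v)(\bar\xi/\xi), $$
and $\Phi_v[2]=0$ for almost all $v$. So $(\xi_v/\xi)_v$ is an adele of $\T$, and it defines a class $[z]\in\Cl[2]$.

\begin{prop}\label{p:sel}
There are exact sequences
$$ 0\to\textstyle\bigoplus_v\Phi_v[2]\to\Sel\to\{c\in\Omega:\ c\in W_v\text{ for all }v\}\to0, $$
$$ 0\to\T(\ZZ_S)/2\to\Sel\to\Cl[2]\to0. $$
In particular, $\dim\Sel=\sigma+2+\dim\Cl[2]$.
\end{prop}
\begin{proof}
The first sequence follows from the definitions, as $-1\in E_v$ for all $v$. For the second, let $\tau\in\T(\A_\QQ)$ represent an element of $\Cl[2]$. Write $\tau^2=e\,\bar\xi/\xi$ with $e\in\prod E_v$ and $\xi\in K^*$. Then $(\N\xi,(\tau_v\xi))$ is a preimage of $\tau$. The kernel of $z\mapsto[z]$ consists of the pairs $(\N\xi,(\xi))$ with $\xi\in K^*$ and $\xi/\bar\xi\in\T(\ZZ_S)$. Such a pair depends only on $\xi/\bar\xi$. It is trivial exactly when $\xi\in\QQ^*\T(\ZZ_S)$, that is, when $\xi/\bar\xi\in\T(\ZZ_S)^2$.
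\end{proof}

\subsection{Back to $S$-integral points}

Suppose that $\delta=-fg$ with $f,g\in\ZZ_S$. The map $(x,y)\mapsto\xi=fx+y\sqrt\delta$ identifies the conic $fx^2+gy^2=1$ with the $\T$-torsor $\N\xi=f$. For $v\notin S$ the lattice $\ZZ_vf+\ZZ_v\sqrt\delta$ is an ideal of $\ZZ_v[\sqrt\delta]$, so $E_v$ preserves the integral solutions. Moreover, an integral solution satisfies
$$ \xi/\bar\xi=fx^2-gy^2+2xy\sqrt\delta\in E_v. $$
An $S$-integral adelic point of the conic therefore defines an element $z=(f,(\xi_v))$ of $\Sel$.

\begin{cor}\label{c:points}
If $[z]=0$, the conic has infinitely many $S$-integral points.
\end{cor}
\begin{proof}
There is $\xi\in K^*$ of norm $f$ which lies in $\xi_vE_v$ for all $v$. Every element of $\xi\,\T(\ZZ_S)$ is an $S$-integral point.
\end{proof}

\section{Integral points on pencils of affine conics}

We return to the notation of the introduction, with $I=\{1,\dots,2n+2m\}$. We write $\bt=(t,s)$, $\be_i=(d_i,-c_i)$ and $p_J=\prod_{j\in J}p_j$. Let $\X$ be the scheme defined by \eqref{e:main} in $(\A^2\setminus\{0\})\times\A^2$. It is a $\GG_m$-torsor over $\Y$, so points of $\Y$ over fields and local rings have coordinates $(\bt,x,y)$.

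\subsection{Main results}

Let $\G$ be the group of forms $cp_J$, with $c\in\QQ^*$ and $|J|$ even, taken modulo squares. For $F=cp_J$ put $F^*=fg/F$. Exactly one of $F(\be_i)$ and $F^*(\be_i)$ is non-zero, and we denote its class by $\alpha_i(F)\in\Omega$. This defines a homomorphism $\alpha:\G\to\Omega^I$ with $\alpha(fg)=1$. We set $a_i=\alpha_i(f)$ and
$$ \G_D=\{F\in\G:\ \alpha_i(F)\in\la a_i\ra\text{ for all }i\},\qquad
\varepsilon=\dim\big(\alpha^{-1}\la\alpha(f)\ra\big/\la f,g\ra\big). $$

\begin{thm}\label{t:main}
Let $(P_v)=(\bt_v,x_v,y_v)$ be an $S$-integral adelic point of $\Y$, orthogonal to $\Br(Y)\{2\}$, with $\delta(\bt_v)\neq0$ for all $v$. Let $\sigma$ be the number of finite places $v\in S$ at which $\delta(\bt_v)$ is a square. Let $\Phi=\bigoplus_{v\notin S}\Phi_v$, where $\Phi_v$ is attached to $\delta(\bt_v)$ as in \S\ref{s:descent}. Assume that either
\begin{enumerate}[(i)]
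\item $\sigma\geq\varepsilon+\dim\Phi[2]$, or
\item $\G_D=\la f,g\ra$, $\alpha(f)\neq1$ and $\Phi\{2\}$ has order $2$.
\end{enumerate}
Then $\Y(\ZZ_S)$ is Zariski dense in $Y$. More precisely, infinitely many smooth fibers of $\Y\to\PP^1$ have infinitely many $S$-integral points. These fibers can be chosen arbitrarily close to the fibers through the $P_v$ at any finite set of primes.
\end{thm}

\begin{lem}\label{l:eps}
We have $\varepsilon\leq\dim\big(\Jac(C)[2]\cap2\Jac(C)(\QQ)\big)\leq n+m-1$.
\end{lem}
\begin{proof}
Let $R_i\in C(\QQ)$ be the point above $p_i=0$. Send $F=cp_J$ to the class of $D_J=\sum_{j\in J}(R_j-R_1)$ in $\Jac(C)[2]$. This class vanishes only for $J=\emptyset$ and $J=I$, so $\ker(\alpha)/\la fg\ra$ injects into $\Jac(C)[2]$.

Let $F\in\ker(\alpha)$. The class $(F,F^*)\in\Br(\QQ(\PP^1))$ vanishes over the completion at each zero of $\delta$. It is therefore unramified, hence constant, hence zero. So $F/p_1^{|J|}=\N\xi$ for some $\xi\in\QQ(C)$. The divisor $D_J-\operatorname{div}(\xi)$ has norm zero, so it equals $D'-\overline{D'}$ for a rational divisor $D'$. This is linearly equivalent to $2(D'-\deg(D')R_1)$, which proves the first inequality. The second holds because $2\Jac(C)(\RR)$ is a connected compact abelian Lie group of dimension $n+m-1$.
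\end{proof}

The two theorems of the introduction are deduced in \S\ref{ss:applications}.

\subsection{An outline of the proof}

\begin{enumerate}[(1)]
\item We use fibers over \textbf{admissible} pairs $\bt$, for which each $p_i(\bt)$ has a single prime factor $u_i$ outside a controlled set $T$. The fiber defines an element $z_f$ of the Selmer group $\Sel_\bt$, and we want $[z_f]=0$.
\item Characters which exist over the whole pencil specialize to a subgroup $H_\bt\subseteq\widehat\Cl$ containing $\widehat\Cl[2]$. This gives a pairing $\Sel_\bt\times H_\bt/2H_\bt\to\FF_2$. If its right kernel is zero, then $H_\bt=\widehat\Cl$. If also $z_f$ lies in the left kernel, we are done (\S\ref{ss:admissible}).
\item Multiplying the Frobenius of $u_i$ by a commutator preserves both groups and changes the pairing explicitly. Adding a completely split prime to $T$ adds one row and one column to the matrix of the pairing (\S\ref{ss:compare}).
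\item The Brauer--Manin condition provides a first fiber with $z_f$ in the left kernel (\S\ref{ss:first}). We then add rows and columns until the right kernel vanishes (\S\ref{ss:proof}).
\end{enumerate}

\subsection{A theorem of Frei and Tinkov\'a}

The following is a special case of \cite[Corollary 1.6]{FT24}. It is unconditional.

\begin{thm}[Frei, Tinkov\'a]\label{t:ft}
Let $L/\QQ$ be a finite Galois extension, with maximal abelian subextension $L^{\rm ab}\subseteq\QQ(\mu_q)$, and let $\gamma_i\in\Gal(L/\QQ)$ for $i\in I$. Let $l_i:\ZZ^2\to\ZZ$ be affine-linear forms whose product has no fixed prime divisor. Assume that their linear parts are pairwise non-proportional and are positive on a given non-empty open convex cone. Assume also that for some $\bh\in\ZZ^2$ each $l_i(\bh)$ is prime to $q$ and its class in $(\ZZ/q)^*=\Gal(\QQ(\mu_q)/\QQ)$ agrees with $\gamma_i$ on $L^{\rm ab}$. Then for infinitely many $\bh\in\ZZ^2$ in the cone, the $l_i(\bh)$ are distinct primes whose Frobenius classes in $L$ contain the respective $\gamma_i$.
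\end{thm}

\begin{cor}\label{c:primes}
Let $T\supseteq S$ be a finite set of places containing all primes $\leq|I|$. For $v\in T$ let $\bt_v\in\QQ_v^2$ satisfy $\delta(\bt_v)\neq0$. Let $L/\QQ$ be finite Galois and unramified outside $T$, and let $\gamma_i\in\Gal(L/\QQ)$ restrict to $\prod_{v\in T}\rec_v(p_i(\bt_v))^{-1}$ on $L^{\rm ab}$. Then there is $\bt\in\ZZ_T^2$ such that:
\begin{enumerate}[(1)]
\item $\bt$ is as close as we wish to $\bt_v$ for finite $v\in T$, and lies in a given open cone around $\bt_\infty$;
\item $p_i(\bt)\in u_i\ZZ_T^*$, where the $u_i\notin T$ are distinct primes and $\Frob_{u_i}$ is conjugate to $\gamma_i$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $\bt_0\in\ZZ_T^2$ close to $\bt_v$ at the finite places of $T$. Let $\epsilon_i\in\ZZ_T^*$ have the valuations and the sign of the $p_i(\bt_v)$, $v\in T$. Let $q$ be a high power of the product of the primes in $T$, and put $l_i(\bh)=p_i(\bt_0+q^2\bh)/\epsilon_i$. These forms have integer coefficients, and they are constant and invertible modulo $q$. A prime $v\notin T$ is not a fixed divisor of their product, because $|\PP^1(\FF_v)|>|I|$. For $\bh$ far inside the cone, Artin reciprocity applied to $p_i(\bt_0+q^2\bh)$ gives the condition on $L^{\rm ab}$. Now apply Theorem~\ref{t:ft} to a smaller cone.
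\end{proof}

\subsection{The Brauer groups}

Let $U=\PP^1\setminus\{\delta=0\}$, and let $k_i$ be the completion of $\QQ(\PP^1)$ at $p_i=0$. As in Lemma~\ref{l:eps}, we will use that
\begin{equation}\label{e:faddeev}
H^2(U,\ZZ/2)=\Br(U)[2]\longrightarrow\textstyle\bigoplus_i\Br(k_i)\quad\text{is injective.}
\end{equation}
The double cover $C\to\PP^1$ defines a torus $\T$ and a sheaf $M$ on $U$. Put $\Lambda=H^1(U,M)$. Since $H^1(U,\ZZ/2)=\G$, we have $\Lambda[2]=\G/\la\delta\ra$.

A topological generator of the inertia group of $k_i$ acts on $M$ by $-1$. Its invariants are $\ZZ/2$ and its coinvariants vanish, so $H^1(k_i,M)=H^1(\QQ,\ZZ/2)=\Omega$. We obtain maps $r_i:\Lambda\to\Omega$, and we write $r=(r_i):\Lambda\to\Omega^I$. For $F=cp_J$ we have $r_i(F)=\alpha_i(F)$ if $i\notin J$, and $r_i(F)=-\alpha_i(F)$ if $i\in J$. In particular
$$ \Lambda=\Omega\oplus\Lambda^0,\qquad\text{where }\Lambda^0=\ker(r_1). $$
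We also put $\Lambda_D=\{\beta\in\Lambda:\ r_i(\beta)\in\la a_i\ra\text{ for all }i\}$.

\begin{lem}\label{l:Lambda}\
\begin{enumerate}[(1)]
\item Pullback embeds $\Lambda$ in $H^1(C,\QZ)$, and the value of $\beta\in\Lambda$ at $R_i$ is $r_i(\beta)$.
\item The groups $\Lambda^0$ and $\Lambda_D$ are finite.
\item $\ker(r)\subseteq2\Lambda^0$.
\end{enumerate}
\end{lem}
\begin{proof}
Pullback is injective for the same reason as \eqref{e:restrict}. Over $k_i$ the class $\beta$ equals the constant $r_i(\beta)$, so its pullback is unramified at $R_i$ with this value. This proves (1). It follows that $\Lambda^0$ embeds in the Galois invariants of $H^1(C_{\overline\QQ},\QZ)$, which form a finite group \cite[Theorem 1]{KL81}. This proves (2). The obstruction to dividing $\beta$ by $2$ lies in $H^2(U,\ZZ/2)$. If $\beta\in\ker(r)$, it vanishes by \eqref{e:faddeev}. Since $2\Lambda=2\Lambda^0$, we get (3).
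\end{proof}

Fix a finite set of places $\Sigma\supseteq S$ which contains the primes $\leq|I|$, the primes dividing $ab\prod_{i\neq j}\Delta_{i,j}$, and the primes at which we wish to approximate. In case (ii) we include the prime with $\Phi_v[2]\neq0$. We take $\Sigma$ so large that the elements of $\Lambda^0$ and their pullbacks extend to the smooth models of $U$ and $C$ over $\ZZ_\Sigma$. One more enlargement is made in Lemma~\ref{l:psi}.

For finite $T\supseteq\Sigma$ put $\Lambda_T=\Omega_T\oplus\Lambda^0$, and let $\G_T$ consist of the $cp_J\in\G$ with $c\in\Omega_T$. For each $i$ we have $\Lambda_T=r_i^{-1}(\Omega_T)$. Suppose that $v\notin\Sigma$ and that $\bt\in\ZZ_v^2$ satisfies $\val_v\delta(\bt)=\val_vp_i(\bt)=1$. Then $\bt$ is a unit multiple of $\be_i$ modulo $v$, and the point of $C$ above $\bt$ reduces to $R_i$. By \eqref{e:restrict} and Hensel's lemma, all $\beta\in\Lambda$ and $F\in\G$ satisfy
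\begin{equation}\label{e:special}
\beta(\bt)=r_i(\beta)\ \text{ in }H^1(\QQ_v,M),\qquad F(\bt)=\alpha_i(F)\ \text{ in }\Omega_v/\la-\delta(\bt)\ra.
\end{equation}

For $F\in\G_T$ let $\Y_F$ be the pencil $Fx^2+F^*y^2=1$ over $\ZZ_T$. It is smooth over $\PP^1_{\ZZ_T}$. Its restriction $\Y_F^\circ$ to $\U=\PP^1_{\ZZ_T}\setminus\{\delta=0\}$ is a $\T$-torsor. Its fiber over $p_i=0$ is the affine line over $\OO_i=\ZZ_T[w]/(w^2-\alpha_i(F))$. A class $\cA\in\Br(\Y_F^\circ)\{2\}$ therefore has residues $\rho_i\in H^1(\OO_i,\QZ)$. The involution $\iota:(x,y)\mapsto(-x,-y)$ induces the non-trivial automorphism of $\OO_i$. For purity and the functoriality of residues we refer to \cite[\S3.7]{CTS21}.

\begin{prop}\label{p:lift}
There is an exact sequence
$$ \Br(\U)\{2\}\to\Br(\Y_F^\circ)\{2\}\to H^1(\U,M)\to0, $$
and likewise over $\QQ$. Suppose that $\cA$ maps to $\beta$; we then call $\cA$ a \textbf{lift} of $\beta$. For every point $Q$ over a field of characteristic $0$, and every $\tau$ in the corresponding fiber of $\T$, we have
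\begin{equation}\label{e:translate}
\cA(\tau Q)=\cA(Q)+\tau\cup\beta.
\end{equation}
Moreover,
\begin{equation}\label{e:residue}
\iota^*\rho_i-\rho_i=r_i(\beta)\quad\text{in }H^1(\OO_i,\QZ).
\end{equation}
\end{prop}
\begin{proof}
Let $\pi:\Y_F^\circ\to\U$ be the projection. \'Etale locally on the regular scheme $\U$, it is a product with $\GG_m$. Hence $R^1\pi_*\GG_m=0$, the sheaf $R^2\pi_*\GG_m$ has no $2$-torsion, and there is an exact sequence
$$ 0\to\GG_m\to\pi_*\GG_m\to\widehat\T\to0. $$
So $\Br(\Y_F^\circ)\{2\}=H^2(\U,\pi_*\GG_m)\{2\}$. As $H^2(\U,\widehat\T)\{2\}=H^1(\U,M)$, the first assertion follows once $H^3(\U,\GG_m)\{2\}=0$.

This last group is a quotient of $H^3(\U,\mu_{2^\infty})$. The scheme $\U$ is the complement of disjoint sections in $\A^1_{\ZZ_T}$. By the Gysin sequence it suffices to show that $H^3(\ZZ_T,\mu_{2^\infty})$ and $H^2(\ZZ_T,\QZ)$ vanish. The former equals $H^3(\RR,\mu_{2^\infty})=0$ by \cite[I, Theorem 4.10]{Mi06}. For the latter, consider the Bockstein injection
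$$ H^1(\ZZ_T,\QZ)/2\hookrightarrow H^2(\ZZ_T,\ZZ/2)=\Br(\ZZ_T)[2]. $$
Both sides have dimension $|T|-1$, by the Kronecker--Weber theorem and by class field theory respectively. So the cokernel $H^2(\ZZ_T,\QZ)[2]$ is zero. The sequence over $\QQ$ follows by passing to the limit over $T$.

Evaluation at $\tau Q$ and evaluation at $Q$ are two maps from $\pi_*\GG_m$ to $\GG_m$. Their ratio is the projection to $\widehat\T$ followed by $\tau$, which gives \eqref{e:translate}. At the generic point this yields $\iota^*\cA-\cA=\pi^*((-1)\cup\beta)$. Over $k_i$ the class $(-1)\cup\beta$ equals $(-\delta,r_i(\beta))$ by \eqref{e:two-torsion}, so its residue is $r_i(\beta)$.
\end{proof}

\begin{rem}\label{r:compare}
By \eqref{e:residue}, $\Br(Y)\{2\}$ maps into the finite group $\Lambda_D$. The kernel comes from classes in $\Br(U)$ with residues in the groups $\la a_i\ra$. Hence $\Br(Y)\{2\}$ is finite modulo constants, and it is vertical if $\Lambda_D=0$. In our notation, Condition (D) of \cite{Ha19a} says that $\G_D=\la f,g\ra$ and $\Lambda_D[2]=0$. It thus implies that $\varepsilon=0$ and that $\Br(Y)\{2\}$ is vertical. The valuation hypothesis of \cite{Ha19a} gives $\Phi[2]=0$ by Lemma~\ref{l:local}. After moving the points at $S$ off the singular fibers, we see that the main theorem of \cite{Ha19a} is a special case of Theorem~\ref{t:main}(i), and that its hypothesis on split places can be deleted.
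\end{rem}

The case $\alpha(f)=1$ needs one more ingredient. In that case the fiber of $Y$ over $p_i=0$ consists of two rational lines. Write $Y^\circ$ for the part of $Y$ above $U$.

\begin{lem}\label{l:psi}
If $\alpha(f)=1$, there is $\psi\in H^1(Y^\circ,\mu_2)$ with $\psi(\tau Q)=\kappa(\tau)\psi(Q)$. After enlarging $\Sigma$, we may label the two lines $Z_i^+,Z_i^-$ and find $\zeta_i\in\Omega_\Sigma$ with the following property. If $v\notin\Sigma$ and $Q\in\Y(\ZZ_v)$ lies above $U$, then $\psi(Q)$ is a unit class, $\zeta_i$ or $-\delta(Q)\zeta_i$, according as $Q$ reduces into a smooth conic, into $Z_i^+$ or into $Z_i^-$.
\end{lem}
\begin{proof}
The generic fiber of $\pi:Y^\circ\to U$ has a point over each $k_i$. So $H^2(U,\mu_2)\to H^2(Y^\circ,\mu_2)$ is injective, by \eqref{e:faddeev}. The Leray spectral sequence gives a class $\psi$ mapping to the generator of $H^0(U,R^1\pi_*\mu_2)=\ZZ/2$. Then $\tau\mapsto\psi(\tau Q)/\psi(Q)$ is given by a geometrically connected double cover of $\T$ which splits at the identity, so it equals $\kappa$. In particular $\iota^*\psi/\psi=-\delta$. Hence $\psi$ is unramified along exactly one of the two lines, say $Z_i^+$, and it restricts there to a constant $\zeta_i$. The rest follows by spreading out.
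\end{proof}

In this situation the class $(c,\psi)$ satisfies \eqref{e:translate} with $\beta=c$, for every $c\in\Omega$.

\subsection{Suitable adelic points}

A \textbf{corrected lift} of $\beta\in\Lambda_\Sigma$ consists of a lift $\cA_0$ of $\beta$ to $\Y_f^\circ$ over $\ZZ_\Sigma$, together with characters $\chi_i\in H^1(\ZZ_\Sigma,\QZ)$. We regard it as the class
$$ \cA=\cA_0-\textstyle\sum_i(\chi_i,p_i) $$
on the open part $\delta\neq0$ of $\X$. It still satisfies \eqref{e:translate}. We call it \textbf{unramified} if each $\chi_i$ restricts to the residue $\rho_i$ of $\cA_0$. By purity, such a class extends to $\X$ over $\ZZ_\Sigma$, and so it vanishes on $\X(\ZZ_v)$ for $v\notin\Sigma$.

The classes $(a_i,p_i)$ are unramified corrected lifts of $0$. Every $\beta\in\Lambda_D$ has an unramified corrected lift. Indeed, the residues of a lift are $\iota$-invariant by \eqref{e:residue}, and they descend to $\ZZ_\Sigma$ because $H^2(\ZZ/2,\QZ)=0$.

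\begin{prop}\label{p:suitable}
After moving $P_\infty$ within its connected component, we may choose the coordinates of the $P_v$ so that $\delta(\bt_\infty)>0$ and
\begin{equation}\label{e:suitable}
\textstyle\sum_{v\in\Sigma}\inv_v\cA(P_v)=0
\end{equation}
for every unramified corrected lift $\cA$.
\end{prop}
\begin{proof}
If $\delta(\bt_\infty)<0$, then $f$ and $g$ are positive at $\bt_\infty$ and the fiber is an ellipse. Rotate $\bt_\infty$ towards an adjacent zero of $\delta$, say a zero of $g$. The path $(\bt,f(\bt)^{-1/2},0)$ continues through this simple zero into the region $\delta>0$. Brauer classes are constant on connected components, so orthogonality is preserved.

Now choose any coordinates, integral outside $S$. If $\chi=\sum_i\chi_i$ is zero, then $\cA$ comes from the class $\cA_0-\sum_i(\chi_i,p_i/p_1)\in\Br(Y)\{2\}$, and \eqref{e:suitable} holds. The left side of \eqref{e:suitable} is therefore an additive function of $\chi$. By Kronecker--Weber and Pontryagin duality, it equals $\sum_v\inv_v(\chi,\mu_v)$ for some units $\mu_v\in\ZZ_v^*$, where $v$ runs over the primes of $\Sigma$. Replacing $\bt_v$ by $\mu_v\bt_v$, and rescaling $x_v$ and $y_v$ accordingly, makes it vanish.
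\end{proof}

We fix such coordinates for $v\in\Sigma$. The points $P_v$ with $v\notin\Sigma$ play no further role.

Let $\cN_\infty$ be an open convex cone around $\bt_\infty$ on which $\delta>0$. For finite $v\in\Sigma$ let $\cN_v$ be a small open neighborhood of $\bt_v$. For $\bt\in\cN_v$ we have $p_i(\bt)=\eta_i^2p_i(\bt_v)$, where $\eta_i$ depends continuously on $\bt$, and is a unit close to $1$ (for finite $v$) or is positive (for $v=\infty$). The rule $\sqrt{\delta(\bt)}=(\prod\eta_i)\sqrt{\delta(\bt_v)}$ identifies $K_v$, $E_v$ and $M$ for $\bt$ with those for $\bt_v$. By Lemma~\ref{l:Lambda} and \eqref{e:restrict}, we may shrink $\cN_v$ so that $\beta(\bt)=\beta(\bt_v)$ for all $\beta\in\Lambda^0$, and hence for all $\beta\in\Lambda$.

If $F=c\prod p_i^{n_i}$, multiplication by $\prod\eta_i^{n_i}$ carries elements of norm $F(\bt_v)$ to elements of norm $F(\bt)$. We call this \textbf{transport}. It preserves $\xi/\bar\xi$, and for $F=f$ it preserves integral points. Transport is defined in the same way between any two sufficiently close pairs, at any place.

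\subsection{The Selmer groups of admissible fibers}\label{ss:admissible}

\begin{define}\label{d:admissible}
Let $T\supseteq\Sigma$ be finite. A pair $\bt\in\ZZ_\Sigma^2$ is \textbf{$T$-admissible} if:
\begin{enumerate}[(1)]
\item $\bt\in\cN_v$ for all $v\in\Sigma$.
\item $\delta(\bt)$ is square-free in $\ZZ_\Sigma$. Its prime factors there are the elements of $T\setminus\Sigma$ and, for each $i$, one prime $u_i\notin T$ dividing $p_i(\bt)$.
\item $a_i$ is a square at every prime outside $\Sigma$ which divides $p_i(\bt)$.
\item There is $w_0\in T\setminus\Sigma$ at which every element of $\Omega_{T\setminus\{w_0\}}$ is a square, $\delta(\bt)/w_0$ is a square, and $p_j(\bt)$ is a non-square unit for all $j\neq1$.
\end{enumerate}
\end{define}

Such a pair is primitive in $\ZZ_S^2$. By (1), (3) and Hensel's lemma, its fiber has an $S$-integral adelic point. Condition (4) serves to exclude classes of odd degree, which \cite{Ha19a} handles with strict and weak Selmer groups. For $c\in\Omega_T$, Hilbert reciprocity gives
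\begin{equation}\label{e:reciprocity}
[c/u_i]=\textstyle\sum_{v\in T}(c,p_i(\bt))_v.
\end{equation}

Write $\Sel_\bt$ and $\Cl_\bt$ for the groups of \S\ref{s:descent} attached to $\delta(\bt)$, and put
$$ H_\bt=\{\beta\in\Lambda_T:\ \beta(\bt)\in\widehat\Cl_\bt\}. $$
To compare Selmer groups we place them in a group which does not depend on $\bt$. Consider pairs $(F,(\xi_v)_{v\in\Sigma})$, where $F=c\prod p_i^{n_i}$ has even degree, $c\in\ZZ_T^*$, $n_i\in\ZZ$, and $\xi_v\in K_v^*/E_v$ satisfies $\N\xi_v=F(\bt_v)$ and $\xi_v/\bar\xi_v\in E_v$. Let $\widetilde\G_T$ be the group of these pairs modulo the pairs $(G^2,(G(\bt_v)))$, where $G$ is such a monomial of any degree. It maps to $\G_T$ with kernel $\bigoplus_{v\in\Sigma}\Phi_v[2]$, and we extend $\alpha$ to it through this map. The points $P_v$ define an element $z_f\in\widetilde\G_T$ above $f$. A constant $c\in\Omega_T$ which is a square at all places of $\Sigma$ defines an element $(c,(\sqrt c))$, which we again denote by $c$.

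\begin{prop}\label{p:explicit}
Let $\bt$ be $T$-admissible.
\begin{enumerate}[(1)]
\item Evaluation and transport identify $\Sel_\bt$ with the group of $z\in\widetilde\G_T$ such that $\alpha_i(z)\in\la-\delta(\bt)\ra\subseteq\Omega_v$ whenever $v\notin\Sigma$ divides $p_i(\bt)$.
\item A class $\beta\in\Lambda_T$ lies in $H_\bt$ if and only if $\beta(\bt_v)$ kills $E_v$ for all $v\in\Sigma$, and $r_i(\beta)\in\la\delta(\bt)\ra\subseteq\Omega_v$ whenever $v\notin\Sigma$ divides $p_i(\bt)$.
\item The map $H_\bt\to\widehat\Cl_\bt$ is injective. Its image contains every $\chi\in\widehat\Cl_\bt$ such that $2\chi=2\beta'(\bt)$ for some $\beta'\in\Lambda^0$.
\end{enumerate}
\end{prop}
\begin{proof}
A class in $\Omega$ with even valuation outside $T\cup\{u_i\}_i$ is uniquely of the form $cp_J(\bt)$ with $c\in\Omega_T$ and $J\subseteq I$. In $\Omega_{w_0}/\la w_0\ra\cong\FF_2$, the elements of $\Omega_T$ and $\delta(\bt)$ are trivial, and $p_j(\bt)$ is non-trivial for $j\neq1$. Since $|I|$ is even, $p_1(\bt)$ is non-trivial too. Hence $cp_J(\bt)$ lies in $W_{w_0}=W_{w_0}^\perp=\la w_0\ra$ only if $|J|$ is even.

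Statement (1) now follows from the first sequence of Proposition~\ref{p:sel}, Lemma~\ref{l:local} and \eqref{e:special}. Statement (2) follows from Lemma~\ref{l:local} and \eqref{e:special}; at the remaining places the cup product with $E_v$ takes values in $\Br(\ZZ_v)=0$.

Evaluation is injective on $\Lambda_T[2]=\G_T/\la\delta\ra$, and so it is injective on $\Lambda_T$. If $\chi$ is as in (3), then $\chi-\beta'(\bt)$ is given by a class in $\Omega$. This class kills $E_v$ outside $T\cup\{u_i\}_i$. It also kills $E_{w_0}$, because $\beta'(\bt)=r_1(\beta')$ is trivial at $w_0$. By the first paragraph it equals $F(\bt)$ for some $F\in\G_T$. Thus $\chi$ is the image of $\beta'+F\in H_\bt$.
\end{proof}

In particular $z_f\in\Sel_\bt$. Since $\Phi_v[2]=0$ outside $\Sigma$, it is the class of an $S$-integral adelic point of the fiber. We define
$$ \la\,,\ra_\bt:\Sel_\bt\times H_\bt/2H_\bt\to\FF_2,\qquad\la z,\beta\ra_\bt=\beta(\bt)([z]), $$
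and we let $\cL_\bt$ and $\cR_\bt$ be the left and right kernels of this pairing.

\begin{cor}\label{c:kernels}
Let $\bt$ be $T$-admissible.
\begin{enumerate}[(1)]
\item $\dim\cL_\bt=\sigma+2+\dim\cR_\bt$.
\item The map $r$ is injective on $\cR_\bt$.
\item If $\cR_\bt=0$ and $z_f\in\cL_\bt$, then the fiber over $\bt$ has infinitely many $S$-integral points.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{p:explicit}(3) with $\beta'=0$ gives $H_\bt[2]=\widehat\Cl_\bt[2]$. So $\dim H_\bt/2H_\bt=\dim\Cl_\bt[2]$, and (1) follows from Proposition~\ref{p:sel}.

Since $\Sel_\bt$ surjects onto $\Cl_\bt[2]$, the group $\cR_\bt$ is the kernel of $H_\bt/2\to\widehat\Cl_\bt/2$. Let $\beta\in\ker(r)$ represent an element of $\cR_\bt$. Then $\beta(\bt)=2\chi$ with $\chi\in\widehat\Cl_\bt$, and $\beta\in2\Lambda^0$ by Lemma~\ref{l:Lambda}(3). By Proposition~\ref{p:explicit}(3), $\chi$ lies in $H_\bt$. This proves (2).

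If $\cR_\bt=0$, then $H_\bt/2\to\widehat\Cl_\bt/2$ is bijective, as both sides have the same dimension. Hence $H_\bt=\widehat\Cl_\bt$. If also $z_f\in\cL_\bt$, then $[z_f]=0$ and Corollary~\ref{c:points} applies.
\end{proof}

\subsection{Comparing the pairings of nearby fibers}\label{ss:compare}

Let $\cA$ be a lift of $\beta$ to $\Y_F^\circ$. View $\alpha_i=\alpha_i(F)$ and $r_i=r_i(\beta)$ as homomorphisms $\Gal(\overline\QQ/\QQ)\to\FF_2$, and view the residue $\rho_i$ as a character of $\ker(\alpha_i)$. If $\alpha_i$ is trivial, take either of the two components of $\rho_i$. By \eqref{e:residue},
$$ \rho_i(\gamma\gamma'\gamma^{-1})=\rho_i(\gamma')+\alpha_i(\gamma)r_i(\gamma')\qquad\text{for }\gamma'\in\ker(\alpha_i). $$
So on $\ker(\alpha_i)\cap\ker(r_i)$ the character $\rho_i$ is invariant under conjugation, and it does not depend on the chosen component. Furthermore, for all $\gamma$ and $\gamma'$,
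\begin{equation}\label{e:commutator}
\rho_i([\gamma,\gamma'])=\alpha_i(\gamma)r_i(\gamma')+\alpha_i(\gamma')r_i(\gamma).
\end{equation}
This is immediate if $\gamma$ or $\gamma'$ lies in $\ker(\alpha_i)$. Otherwise use $[\gamma,\gamma']=[\gamma,\gamma'\gamma]$.

\begin{lem}\label{l:formula}
Let $\bt$ be $T$-admissible, let $\beta\in H_\bt$, and let $z\in\Sel_\bt$ lie above $F=cp_J$. Represent the components of $z$ by local points $Q_v$ on the fiber of $\Y_F$ over $\bt$. For any Brauer class $\cA$ on this fiber which satisfies \eqref{e:translate},
\begin{equation}\label{e:sum}
\la z,\beta\ra_\bt=\textstyle\sum_v\inv_v\cA(Q_v).
\end{equation}
Suppose that $\Sigma\subseteq T_0\subseteq T$ and $F\in\G_{T_0}$. Then for $v\notin T_0$ we may take for $Q_v$ any integral point of the fiber. If also $\beta\in\Lambda_{T_0}$ and $\cA$ is a lift over $\ZZ_{T_0}$, then
\begin{equation}\label{e:frobenius}
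\la z,\beta\ra_\bt=\sum_{v\in T_0}\inv_v\cA(Q_v)+\sum_{i\in I}\ \sum_{v\notin T_0,\ v\mid p_i(\bt)}\rho_i(\Frob_v).
\end{equation}
\end{lem}
\begin{proof}
Let $Q$ be a rational point of the fiber and write $Q_v=\tau_vQ$. Then $[z]$ is the class of $(\tau_v)$. Formula \eqref{e:sum} follows from \eqref{e:translate} and the reciprocity law for $\cA(Q)$.

Let $v\notin T_0$. If $v\mid p_i(\bt)$, then the unit $\alpha_i(F)$ is a square at $v$ by Proposition~\ref{p:explicit}. So the fiber has a $\ZZ_v$-point, as it also does when $v\nmid\delta(\bt)$. Any such point represents the component of $z$, because $\Phi_v[2]=0$. If $v\nmid\delta(\bt)$, then $\cA(Q_v)\in\Br(\ZZ_v)=0$. If $v\mid p_i(\bt)$, then $Q_v$ meets the divisor $p_i=0$ transversally, and $\inv_v\cA(Q_v)=\rho_i(\Frob_v)$ by functoriality of residues. This value is unambiguous, since the unit $r_i(\beta)$ is also a square at $v$.
\end{proof}

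Given $T$, choose a lift over $\ZZ_T$ for every $F\in\G_T$ and every $\beta\in\Lambda_T$. Let $L_T/\QQ$ be a finite Galois extension, unramified outside $T$, which contains the square roots of all elements of $\Omega_T$ and splits the residues of all these lifts.

\begin{prop}\label{p:vary}
Let $\bt$ be $T$-admissible, and let $\omega_i$, $i\in I$, be alternating forms on $\Omega_T$. Then there is a $T$-admissible pair $\bt'$ with $\Sel_{\bt'}=\Sel_\bt$, $H_{\bt'}=H_\bt$ and
$$ \la z,\beta\ra_{\bt'}=\la z,\beta\ra_\bt+\textstyle\sum_i\omega_i(\alpha_i(z),r_i(\beta)). $$
\end{prop}
\begin{proof}
The group $\Gal(L_T/\QQ)$ surjects onto the dual of $\Omega_T$. So $\omega_i$ is a sum of forms $\gamma\wedge\gamma'$ with $\gamma,\gamma'\in\Gal(L_T/\QQ)$. Let $\gamma_i$ be the product of $\Frob_{u_i}$ and the corresponding commutators $[\gamma,\gamma']$. It agrees with $\Frob_{u_i}$ on $L_T^{\rm ab}$. Corollary~\ref{c:primes} therefore gives $\bt'$, very close to $\bt$ at the places of $T$, whose primes $u_i'$ have Frobenius $\gamma_i$.

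The primes $u_i$ and $u_i'$ define the same linear form on $\Omega_T$. So $\bt'$ is admissible, and the two groups are unchanged by Proposition~\ref{p:explicit}. Now apply \eqref{e:frobenius} with $T_0=T$, transporting the points $Q_v$ for $v\in T$. The first sum is unchanged by continuity. By \eqref{e:commutator}, the second changes by the stated amount.
\end{proof}

\begin{prop}\label{p:extend}
Let $\bt$ be $T$-admissible. There are a prime $c\notin T$ and linear forms $\lambda$ on $\Sel_\bt$ and $\lambda'$ on $H_\bt/2H_\bt$ with the following property. For every linear form $\phi$ on $\Omega_T^I$ there is a $(T\cup\{c\})$-admissible pair $\bt'$ such that
$$ \Sel_{\bt'}=\Sel_\bt\oplus\la c\ra,\qquad H_{\bt'}=H_\bt\oplus\la c\ra, $$
and such that, for $z\in\Sel_\bt$ and $\beta\in H_\bt$,
$$ \la z,\beta\ra_{\bt'}=\la z,\beta\ra_\bt,\quad
\la z,c\ra_{\bt'}=\lambda(z)+\phi(\alpha(z)),\quad
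\la c,\beta\ra_{\bt'}=\lambda'(\beta)+\phi(r(\beta)). $$
If $\alpha(f)=1$, then $\lambda(z_f)=0$.
\end{prop}
\begin{proof}
Let $c\notin T$ split completely in $L_T$. Then every element of $\Omega_T$ is a square at $c$, and $c$ is a square at every place of $T$. Choose $\bt_c\in\ZZ_c^2$, congruent to $\be_1$ modulo $c$, with $p_1(\bt_c)=c$. Then $p_j(\bt_c)$ is a square for $j\ne1$, and $\pm\delta(\bt_c)=c$ in $\Omega_c$. The map $\rec_c$ is trivial on $L_T^{\rm ab}$. So Corollary~\ref{c:primes}, applied to $T\cup\{c\}$, gives a pair $\bt''$ which is very close to $\bt$ at $T$ and to $\bt_c$ at $c$, and whose primes $u_i''$ have the same Frobenius classes in $L_T$ as the $u_i$. This pair is $(T\cup\{c\})$-admissible.

By \eqref{e:reciprocity} and $(c,c)_c=(c,-1)_c=0$, the prime $c$ is a square at every $u_i''$. So $c$ lies in both $\Sel_{\bt''}$ and $H_{\bt''}$. For elements of $\widetilde\G_T$ and $\Lambda_T$, the conditions of Proposition~\ref{p:explicit} hold automatically at $c$, and the other conditions are the same as for $\bt$. This gives the two direct sums. The pairing on the old classes is unchanged by \eqref{e:frobenius} with $T_0=T$, since $\rho_1(\Frob_c)=0$.

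Put $\lambda(z)=\la z,c\ra_{\bt''}$ and $\lambda'(\beta)=\la c,\beta\ra_{\bt''}$. Write $\phi=(\phi_i)$ and extend each $\phi_i$ by $\phi_i(c)=0$. Proposition~\ref{p:vary} with $\omega_i=\phi_i\wedge\val_c$ then produces $\bt'$.

If $\alpha(f)=1$, then $\lambda(z_f)=\sum_v(c,\psi(Q_v))_v$ by \eqref{e:sum}. For $v\notin T$ choose $Q_v$ integral and not reducing into any $Z_i^-$. Then all terms vanish: $c$ is a square at the places of $T$, the class $\psi(Q_c)=\zeta_1$ is a square at $c$, and elsewhere both entries are units.
\end{proof}

\subsection{The first fiber}\label{ss:first}

\begin{define}
An admissible pair $\bt$ is \textbf{good} if:
\begin{enumerate}
\item[(G1)] $z_f\in\cL_\bt$;
\item[(G2)] no non-zero $\beta\in\cR_\bt$ satisfies $r(\beta)\in\la\alpha(f)\ra$;
\item[(G3)] the space $\{z\in\cL_\bt:\ \alpha(z)\in\la\alpha(f)\ra\}$ has dimension at most $\sigma+2$.
\end{enumerate}
\end{define}

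\begin{prop}\label{p:first}
Under the hypotheses of Theorem~\ref{t:main}, a good pair exists.
\end{prop}
\begin{proof}
The space in (G3) has dimension at most $\dim\Phi[2]+\varepsilon+2$. So (G3) is automatic under (i).

We start with $T=\Sigma$ and enlarge it step by step. To \textbf{adjoin $w$ at $i$} means to add to $T$ a new prime $w$ at which $a_i$ is a square, together with a pair $\bt_w\in\ZZ_w^2$ such that $\val_wp_i(\bt_w)=1$ and $\bt_w\equiv\mu\be_i$ modulo $w$. Here $\mu$ is a unit, equal to $1$ unless we say otherwise. We are free to choose which of the two classes of uniformizers in $\Omega_w$ contains $\delta(\bt_w)$.

The construction always ends in the same way. We adjoin at $1$ a prime $w_0$ at which all of the current $\Omega_T$ is square, with $\mu$ a non-square and $\delta(\bt_{w_0})=w_0$ in $\Omega_{w_0}$. We then apply Corollary~\ref{c:primes} with $L=\QQ$ to get a pair $\bt$ very close to the $\bt_v$, $v\in T$. By \eqref{e:reciprocity}, and by \eqref{e:suitable} for $(a_i,p_i)$, the class $a_i$ is a square at $u_i$. So $\bt$ is $T$-admissible.

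\medskip\noindent\textbf{The case $\alpha(f)=1$.}
Here (i) holds, and (G2) is Corollary~\ref{c:kernels}(2). It remains to arrange (G1). For each $\beta\in\Lambda_\Sigma$ choose a corrected lift with zero residue along every $Z_i^+$. These generate a finite group $\cB$. If $\cA\in\cB$ lifts $\beta$, its residue along $Z_i^-$ is $r_i(\beta)$, so $\cA$ is unramified when $\beta\in\ker(r)$. By \eqref{e:suitable} there are therefore linear forms $\phi_i$ on $\Omega_\Sigma$ with
$$ \textstyle\sum_{v\in\Sigma}\inv_v\cA(P_v)=\sum_i\phi_i(r_i(\beta))\qquad\text{for all }\cA\in\cB. $$
For each $i$, adjoin at $i$ a prime $w_i$ with $[\cdot/w_i]=\phi_i$ on $\Omega_\Sigma$. Let $P_{w_i}$ be an integral point above $\bt_{w_i}$ which reduces into $Z_i^-$. Then $\sum_{v\in T}\inv_v\cA(P_v)=0$ for all $\cA\in\cB$.

By Lemma~\ref{l:psi}, switching the class of $\delta(\bt_{w_i})$ multiplies $\psi(P_{w_i})$ by a non-square unit. This changes $\sum_{v\in T}(w_j,\psi(P_v))_v$ for $j=i$ and for no other $j$. We may thus make all these sums zero as well.

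Now end the construction. Represent $z_f$ by the transports of the $P_v$ for $v\in T\setminus\{w_0\}$, and elsewhere by integral points which do not reduce into any $Z_i^-$. The latter points contribute nothing to the sums above. The class $(w_0,\psi)$ vanishes at all the chosen points, as at the end of the proof of Proposition~\ref{p:extend}. Every $\beta\in\Lambda_T$ satisfies \eqref{e:translate} with a sum of an element of $\cB$ and classes $(w,\psi)$, $w\in T\setminus\Sigma$. So (G1) follows from \eqref{e:sum}.

\medskip\noindent\textbf{The case $\alpha(f)\ne1$.}
For $c\in\Omega_T$ put $\nu_i(c)=\sum_{v\in T}(c,p_i(\bt_v))_v$. Some constants will be \textbf{marked}, and every prime adjoined afterwards is chosen so that they are squares at it. The marked constants will be independent modulo $\Omega_\Sigma$, so this is compatible with any prescribed symbols on $\Omega_\Sigma$. Once $c$ is marked, $\nu_i(c)$ no longer changes, and at the end it equals $[c/u_i]$ by \eqref{e:reciprocity}.

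\emph{Step 1 (only under (ii)).} Let $\tau\in\Phi_{v_1}$ be the element of order $2$ in $\Phi$. It is not divisible by $2$, so $\kappa(\tau)\notin W_{v_1}$. Choose $e\in W_{v_1}^\perp$ with $(e,\kappa(\tau))_{v_1}\neq0$. The linear form $F\mapsto(e,F(\bt_{v_1}))_{v_1}$ on $\G_\Sigma$ kills $f$ and $fg$, whose values lie in $W_{v_1}$. So it kills $\G_D$. Hence it equals $\sum_i\phi_i(\alpha_i(F))$ for linear forms $\phi_i$ on $\Omega_\Sigma$ with $\phi_i(a_i)=0$. Choose distinct primes $w_i\notin\Sigma$ with $[\cdot/w_i]=\phi_i$.

View $e$ as an element of $\prod_{v\in\Sigma}\Omega_v$ supported at $v_1$. Taking $F$ constant, we see that $e\prod_iw_i$ is orthogonal to $\Omega_\Sigma$. So some $c\in(\prod_iw_i)\Omega_\Sigma$ has image $e$ in $\prod_{v\in\Sigma}\Omega_v$. Adjoin $w_i$ at $i$, with $\delta(\bt_{w_i})=c$ in $\Omega_{w_i}$. By \eqref{e:special}, every $F\in\G_\Sigma$ satisfies $(c,F(\bt_{w_i}))_{w_i}=\phi_i(\alpha_i(F))$. Therefore $\sum_{v\in T}(c,F(\bt_v))_v=0$. Taking $F=p_jp_k$ shows that $\nu_j(c)$ is independent of $j$. Multiplying $\bt_{w_1}$ by a non-square unit changes every $\nu_j(c)$ and preserves the class of $\delta(\bt_{w_1})$. So we may assume that all $\nu_j(c)$ vanish. Mark $c$.

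At the end we will have $c\in H_\bt$ and $\la\tau,c\ra_\bt\neq0$. The space in (G3) then injects into $\la f,g\ra$, so (G3) holds. Applications of Proposition~\ref{p:vary} preserve this, since $\alpha(\tau)=1$.

\emph{Step 2.} For each $\beta\in\Lambda_\Sigma\setminus\Lambda_D$ choose $i$ with $r_i(\beta)\notin\la a_i\ra$. Adjoin at $i$ a prime at which $r_i(\beta)$ is not a square.

\emph{Step 3 (only if $a_j\neq-1$ for some $j$).} Choose new primes $w\neq w'$, congruent to $3$ modulo $4$, which define the same linear form on the current $\Omega_T$ and at which $a_j$ is a square. Then $c=ww'$ is a square at all places of the current $T$. Adjoin $w$ and $w'$ at $j$, so that $\delta$ has the class of $-c$ at both. For $i\neq j$ we have
$$ \nu_i(c)=[p_i(\be_j)/w]+[p_i(\be_j)/w']=0. $$
Since $(c,\delta)$ vanishes at $w$ and $w'$, we also have $\sum_i\nu_i(c)=[-ab/w]+[-ab/w']=0$. So all $\nu_i(c)$ vanish. Mark $c$. Repeat this step until the constants it produces generate a group $\Gamma$ with $|\Gamma|>|\Lambda_D|$. If the step is omitted, put $\Gamma=1$.

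\smallskip
Now end the construction. We have $\Gamma\subseteq\Sel_\bt$ by Proposition~\ref{p:explicit}(1). We claim that
\begin{equation}\label{e:claim}
\beta\in\Lambda_\Sigma,\ c\in\Gamma,\ \beta+c\in H_\bt\quad\Longrightarrow\quad\beta\in\Lambda_D\text{ and }c=1.
\end{equation}
Indeed, $c$ is a square at the primes of Step 2, so the conditions there force $\beta\in\Lambda_D$. If a prime $w$ of Step 3 divided $c$, we would then have $r_j(\beta+c)=-\delta(\bt)$ in $\Omega_w$. This class is not in $\la\delta(\bt)\ra$, as $w\equiv3$ modulo $4$.

Fix $i$ with $a_i\neq1$, and a linear form $\phi_0$ on $\Omega_T$ with $\phi_0(a_i)=1$. Suppose that $\beta\in H_\bt$ has $r_i(\beta)\in\la a_i\ra$. Then $\beta\in\Lambda_\Sigma$, so $\beta\in\Lambda_D$ by \eqref{e:claim}. Apply \eqref{e:sum} to an unramified corrected lift of $\beta$, chosen before $\bt$. By \eqref{e:suitable} and continuity, $\la z_f,\beta\ra_\bt=0$. It follows that $\la z_f,\cdot\ra_\bt=\phi\circ r_i$ for a linear form $\phi$ on $\Omega_T$ with $\phi(a_i)=0$. Apply Proposition~\ref{p:vary} with $\omega_i=\phi_0\wedge\phi$ and the other forms zero. The new pair, which we again call $\bt$, satisfies (G1).

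By Corollary~\ref{c:kernels}(2), condition (G2) only concerns the $\beta\in H_\bt$ with $r(\beta)=\alpha(f)$. If all $a_j$ equal $-1$, there are no such classes. Indeed, $\beta\in H_\bt$ kills $\T(\RR)=\RR^*$, so it vanishes at a real point of $C$ above $\bt$. The component of $C(\RR)$ through this point contains some $R_j$, and then $r_j(\beta)>0$ by Lemma~\ref{l:Lambda}(1).

Otherwise Step 3 was carried out. There are at most $|\Lambda_D|$ such classes $\beta$. So some linear form $\phi'$ on $\Gamma$ differs from all the restrictions $\la\cdot,\beta\ra_\bt|_\Gamma$. By \eqref{e:claim}, $\Gamma$ meets $\Omega_\Sigma\cdot r_i(H_\bt)$ trivially. Extend $\phi'$ to $\Omega_T$ so that it kills this subgroup. Proposition~\ref{p:vary} with $\omega_i=\phi'\wedge\phi_0$ adds $\phi'(\alpha_i(z))\phi_0(r_i(\beta))$ to the pairing. This term vanishes for $z=z_f$, so (G1) persists. Each $\beta$ with $r(\beta)=\alpha(f)$ now pairs non-trivially with $\Gamma$, so (G2) holds.
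\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{prop}\label{p:step}
If $\bt$ is good and $\cR_\bt\neq0$, then there is a good pair whose right kernel has smaller dimension.
\end{prop}
\begin{proof}
Any pair $\bt'$ given by Proposition~\ref{p:extend} inherits (G2) and (G3). Indeed, a class which involves $c$ has odd valuation at $c$ under $\alpha$ or $r$, so these conditions concern only old classes. An old class which lies in a new kernel also lies in the old one. Thus $\bt'$ is good as soon as $\la z_f,c\ra_{\bt'}=0$. This is automatic if $\alpha(f)=1$, and otherwise it prescribes the value of $\phi$ at $\alpha(f)$.

Let $0\neq\beta\in\cR_\bt$. By (G2), $r(\beta)\notin\la\alpha(f)\ra$. So we can choose $\phi$ such that $\bt'$ is good and $\la c,\beta\ra_{\bt'}=1$. Every element of $c+\Sel_\bt$ then pairs non-trivially with $\beta$, so $\cL_{\bt'}\subseteq\cL_\bt$. If the inclusion is strict, we are done by Corollary~\ref{c:kernels}(1).

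Suppose that $\cL_{\bt'}=\cL_\bt$, so that $\dim\cR_{\bt'}=\dim\cR_\bt$. The intersection of $\cR_{\bt'}$ with $H_\bt/2H_\bt$ is a subspace of $\cR_\bt$ which does not contain $\beta$. Hence $\cR_{\bt'}$ contains a class $\beta'$ which involves $c$. Since $\dim\cL_\bt>\sigma+2$, condition (G3) gives $z\in\cL_\bt=\cL_{\bt'}$ with $\alpha(z)\notin\la\alpha(f)\ra$. Valuations at $c$ show that $r(\beta')\notin\la\alpha(z),\alpha(f)\ra$.

Apply Proposition~\ref{p:extend} to $\bt'$, with a new prime $c'$. By the independence just established, we can find a good pair $\bt''$ with
$$ \la c',\beta'\ra_{\bt''}=1\qquad\text{and}\qquad\la z,c'\ra_{\bt''}=1. $$
The first equality gives $\cL_{\bt''}\subseteq\cL_{\bt'}$, and the second gives $z\notin\cL_{\bt''}$. So $\dim\cR_{\bt''}<\dim\cR_\bt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:first} and~\ref{p:step} give a good pair $\bt$ with $\cR_\bt=0$. By Corollary~\ref{c:kernels}(3), its fiber has infinitely many $S$-integral points. We have $\bt\in\cN_v$ for all $v\in\Sigma$, which is the required approximation. By moving $P_\infty$ slightly and shrinking $\cN_\infty$, we can avoid any finite set of fibers. So there are infinitely many such fibers, and Zariski density follows.
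\end{proof}

\subsection{Proofs of the theorems in the introduction}\label{ss:applications}

\begin{proof}[Proof of Theorem~\ref{t:intro-1}]
By Remark~\ref{r:compare}, a small perturbation ensures that $\delta(\bt_v)\neq0$ for $v\in S$. Let $v\notin S$ be odd. Since $\Y(\ZZ_v)\neq\emptyset$, we have $\val_v(ab)\leq1$. If every $p_i(\bt_v)$ is a unit, then $\val_v\delta(\bt_v)\leq1$. Suppose that $v\mid p_i(\bt_v)$. Without changing $\bt_v$ modulo $v$, we can move it close to the line $p_i=0$ so that $\val_v\delta(\bt_v)$ becomes odd. The map $\Y\to\PP^1$ is smooth over $\ZZ_v$, so $P_v$ can be moved along without changing its reduction. The value of a $2$-primary Brauer class at $P_v$ depends only on this reduction, by functoriality of the residue along the special fiber. So the new adelic point is still orthogonal to $\Br(Y)\{2\}$.

Now $\Phi[2]=0$ by Lemma~\ref{l:local}, and $\sigma\geq\varepsilon$ by Lemma~\ref{l:eps}. Theorem~\ref{t:main}(i) applies.
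\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro-2}]
Take $S=\{\infty\}$, $f=p_1p_2$ and $g=p_3p_4$. Then
$$ a_1=\Delta_{1,3}\Delta_{1,4},\quad a_2=\Delta_{2,3}\Delta_{2,4},\quad a_3=\Delta_{1,3}\Delta_{2,3},\quad a_4=\Delta_{1,4}\Delta_{2,4}. $$
These classes are distinct and non-trivial, and their only relation is $a_1a_2a_3a_4=1$.

We first check Condition (D), as in \cite[\S3.1]{Ha19a}. It suffices to consider $F=c$ and $F=cp_1p_j$. A constant in $\G_D$ or $\Lambda_D$ is trivial, and so $cf\in\G_D$ forces $c=1$. The class $cf$ is never in $\Lambda_D$, since $r_1,r_2$ would force $c=-1$ while $r_3,r_4$ would force $c=1$. For $F=cp_1p_3$, both $\alpha_1(F)\alpha_2(F)$ and $r_1(F)r_2(F)$ equal $\pm\Delta_{1,4}\Delta_{2,3}$, which is not in $\la a_1,a_2\ra$. The case $cp_1p_4$ is symmetric. Thus $\G_D=\la f,g\ra$ and $\Lambda_D=0$. By Remark~\ref{r:compare} and Faddeev's exact sequence, $\Br(Y)\{2\}$ is generated by constants and $(f,g)$. The latter class vanishes on $Y$, so there is no Brauer--Manin condition.

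Real points exist wherever $\delta>0$. At an odd prime there is an integral point above any $\bt$ for which $\delta(\bt)$ is a unit. Such a $\bt$ exists unless $v=3$ and the $p_i$ have four distinct zeros modulo $3$. In that case $a_1a_2$ has the square class of the cross-ratio $-1\in\FF_3$. So $a_1$ or $a_2$ is a square at $3$, and there is an integral point with $\val_3\delta=1$. By Lemma~\ref{l:local} and Theorem~\ref{t:main}, it remains to find a $\ZZ_2$-point with $16\nmid\delta$.

A fiber has a $\ZZ_2$-point if one of $f$, $g$, $f+g$ is $1$ modulo $8$. Also, suppose that the forms $p_j$ and $p_k$ agree modulo $2$ and are odd at $\bt$. Then adding a multiple of $2^e$ to $\bt$, with $e\geq1$, preserves $p_jp_k$ modulo $2^{e+1}$. Start with a $\ZZ_2$-point at which $16\mid\delta$. By symmetry we may assume that $16\mid f$ and $g\equiv1$ modulo $8$. Choose $\bh$ with $p_1(\bh)$ odd.
\begin{enumerate}[(1)]
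\item Suppose that only one of $p_1(\bt),p_2(\bt)$ is even, say the first. At $\bt+8\bh$ we have $\val_2f=3$ and $g\equiv1$ modulo $8$.
\item Suppose that both are even and that $p_3\equiv p_4$ modulo $2$. If both are divisible by $4$, then at $\bt+2\bh$ we have $\val_2f=2$ and $g\equiv1$ modulo $4$. Otherwise, at $\bt+4\bh$ we have $\val_2f=3$ and $g\equiv1$ modulo $8$.
\item Suppose that both are even and that $p_3\not\equiv p_4$ modulo $2$. Choose a new primitive $\bt$ with $\val_2p_3(\bt)=2$, and a new $\bh$ with $p_3(\bh)$ odd. Then $f(\bt)$ and $p_4(\bt)$ are odd. If $f(\bt)\equiv1$ modulo $4$, this pair works. Otherwise, at $\bt+2\bh$ and $\bt+6\bh$ we have $\val_2g=1$, and $f+g$ takes the two values $1$ and $5$ modulo $8$.
\end{enumerate}
In each case we obtain a soluble fiber with $16\nmid\delta$.
\end{proof}

\end{document}
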